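\documentclass[reqno]{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\pp{\partial}
\def\na{\nabla}
\def\Dd{\Delta}
\def\ep{\epsilon}
\def\R{{\mathbf R}}
\def\cR{\mathcal R}
\def\cM{\mathcal M}
\def\cI{\mathcal I}

\begin{document}
\title[Bounded solutions of 2D MHD with horizontal dissipation]{Global bounded solutions for the 2D MHD equations with horizontal dissipation and horizontal magnetic diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When one direction carries no dissipation, it is not evident that an incompressible flow with bounded data stays bounded. We prove that it does for the 2D MHD equations with equal horizontal viscosity and magnetic diffusivity. The supremum of a solution is controlled for all time by the $L^2$ and $L^\infty$ norms of its data, and by no derivative. As a consequence, all bounded data of finite energy, including arbitrary current-vortex sheets, have global bounded solutions that satisfy the energy equality. These solutions are strong limits of fully dissipative flows, and they are unique when the data have more than half a vertical derivative.
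\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the size of the velocity and the magnetic field in a plane conducting fluid that is dissipated in only one direction. We consider the incompressible MHD system
\begin{eqnarray}
&& u_t + u\cdot\na u =-\na p +\nu_1\, u_{xx} + \nu_2\, u_{yy} + b\cdot\na b, \label{ueq}\\
&& b_t + u\cdot\na b =\eta_1\, b_{xx} + \eta_2\, b_{yy} + b\cdot\na u, \label{beq}\\
&& \na\cdot u=\na\cdot b=0 \label{div}
\end{eqnarray}
for $(x,y)\in\R^2$ and $t\ge0$. Here $u$ is the velocity, $b$ the magnetic field and $p$ the total pressure, and the four coefficients are nonnegative.

With four positive coefficients the system is globally well posed \cite{DL,SeTe}. Cao and Wu \cite{CW} proved global regularity when viscosity acts in one direction and magnetic diffusion in the other. They pointed to the case $\nu_2=\eta_2=0$, where nothing acts vertically, as one that their method does not reach. For that case, with $\nu_1=\eta_1$, Cao, Regmi and Wu \cite{CRW} bounded the horizontal components $(u_1,b_1)$ in every $L^m$ with $m<\infty$. They also showed that regularity follows from
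\begin{equation}\label{crit}
\int_0^T\|(u_1,b_1)(t)\|_\infty^2\,dt<\infty .
\end{equation}
Li and Ye \cite{LY} have recently proved global regularity for all data in $H^1$. They obtain (\ref{crit}) at the end of an Osgood argument for the $H^1$ norm, so their control of the supremum depends on vertical derivatives of the data. Our main result is the endpoint $m=\infty$ itself, for all components and with no derivatives. We call a solution smooth if it belongs to $C^1([0,T];H^k)$ for every $k$.

\begin{theorem}\label{main}
Let $\nu_1=\eta_1=1$ and $\nu_2=\eta_2=\ep\ge0$. Let $(u,b)$ be a smooth solution of (\ref{ueq})-(\ref{div}) on $[0,T]$ with
$$
\|(u_0,b_0)\|_2+\|(u_0,b_0)\|_\infty\le M .
$$
There is a constant $C$, depending only on $M$, such that for $0\le t\le T$
\begin{equation}\label{sup}
\|(u,b)(t)\|_\infty\le e^{C(1+t)^2}
\end{equation}
and
\begin{equation}\label{h1}
\|\na(u,b)(t)\|_2^2+\int_0^t\|\na(u_x,b_x)\|_2^2\,d\tau\le \exp\big(e^{C(1+t)^2}\big)\,\|\na(u_0,b_0)\|_2^2 .
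\end{equation}
\end{theorem}

\noindent Any common positive value of $\nu_1$ and $\eta_1$ reduces to $1$ by scaling, and exchanging $x$ and $y$ gives the same result for vertical dissipation. Estimate (\ref{sup}) contains (\ref{crit}), so it gives a second and short proof of the regularity theorem of \cite{LY}. It also implies the growth rate $\sqrt{m\log m}$ for the $L^m$ norms stated in \cite{CRW}, whose original proof was found in \cite{LY} to have a gap. Estimate (\ref{h1}) is linear in the initial gradient.

Because (\ref{sup}) involves no derivatives, it reaches data outside the existing theory. We show that for $\ep=0$ all divergence-free data in $L^2\cap L^\infty$ have a global bounded solution satisfying the energy equality (Theorem \ref{weak}). The data may jump across curves of any shape, with no smallness or stability condition. Each such solution is a strong limit of fully dissipative solutions as $\ep\to0$, and the vertical dissipation vanishes in the limit. The solution is unique if the data have more than half a vertical derivative in $L^2$ (Theorem \ref{uniq}). For stability results on the same system see \cite{PZ,WYZZ}.

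The limits of these results should be stated plainly. The hardest question left by \cite{CW}, global regularity with magnetic diffusion alone, is not settled here (see \cite{Z} for its present state). Neither is the case $\nu_1\ne\eta_1$, since we use the Els\"asser variables throughout. We also do not claim uniqueness for data that are merely bounded.

The difficulty in (\ref{sup}) is that the horizontal Els\"asser components would obey a maximum principle but for the term $p_x$, which is not bounded and which no vertical diffusion helps to absorb. Our observation is that a solution of size $U$ cannot confine the diffusion to a horizontal length shorter than $1/U$, whatever the vertical velocity does. Hence only frequencies up to about $U$ in the pressure can raise the maximum, and these are controlled by the $L^m$ norm with $m\approx\log U$.

Several ingredients come from earlier work. The pressure identity (\ref{pid}) and the $L^m$ bounds for the horizontal components are in \cite{CRW}. Bounds in $L^m$ for the vertical components, and the use of a logarithmic exponent, are in \cite{LY}. Tracking the growth of $L^m$ norms in this setting goes back to \cite{CW2}. We give proofs of the versions we need. Lemma \ref{spread} is an estimate of Krylov type \cite{K}, and the corrector in Proposition \ref{step} is in the spirit of Zvonkin's transformation \cite{Zv}. The increment functional of Section 3 is of the kind used by Bresch and Jabin \cite{BJ}, and the uniqueness proof follows Iftimie \cite{I}.

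Section 2 proves Theorem \ref{main} and Section 3 treats rough data. We write $\|h\|_m$ for the norm of $L^m(\R^2)$, and
$$
\|h\|_{m,\infty}=\Big\|\sup_{y}|h(\cdot,y)|\Big\|_{L^m(\R)},\qquad \cR_{ij}=\pp_i\pp_j(-\Dd)^{-1}.
$$
The $\dot\Dd_j$ are the homogeneous Littlewood--Paley blocks \cite{BCD}. Constants $C$ may depend on $M$, and constants $C_m$ also on $m$. They never depend on $T$ or $\ep$.

\section{The bound in $L^\infty$}

This section is devoted to Theorem \ref{main}. After a lemma on linear equations, we bound the $L^m$ norms and their growth in $m$. We then estimate one part of the pressure, and finally limit the speed at which the maximum can double.

Set $w^\pm=u\pm b=(f^\pm,g^\pm)$, and write $w$, $f$, $g$ for the corresponding pairs. With $L=\pp_x^2+\ep\,\pp_y^2$, the system becomes
\begin{equation}\label{els}
w^\pm_t+w^\mp\cdot\na w^\pm+\na p=Lw^\pm,\qquad \na\cdot w^\pm=0,
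\end{equation}
and $p=\sum_{i,j}\cR_{ij}(w_i^-w_j^+)$. Put $D(t)=\|w_x(t)\|_2$. The energy identity and the relation $g_y=-f_x$ give
\begin{equation}\label{en}
\|w(t)\|_2\le C,\qquad \int_0^TD^2\,dt\le C,\qquad \|\na g\|_2=D .
\end{equation}
We shall often use the inequality
\begin{equation}\label{trace}
\|h\|_{m,\infty}^m\le m\iint|h|^{m-1}|h_y|\,dxdy .
\end{equation}

\subsection{An elementary lemma}

The point of the next lemma is that its constant does not depend on the vertical component of the drift.

\begin{lemma}\label{spread}
Let $\beta$ and $\phi$ belong to $C^1([t_0,t_1];H^k)$ for every $k$. Assume that $\na\cdot\beta=0$, that $|\beta_1|\le U$ with $U\ge1$, and that
$$
\phi_t+\beta\cdot\na\phi-L\phi=h_1+\dots+h_N .
$$
Then, for any $m_1,\dots,m_N\in[1,\infty]$,
$$
\|\phi(t_1)\|_\infty\le\|\phi(t_0)\|_\infty+4\pi\sum_{i=1}^N\int_{t_0}^{t_1}\big(U+(t_1-s)^{-\frac12}\big)^{\frac1{m_i}}\|h_i(s)\|_{m_i,\infty}\,ds .
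$$
\end{lemma}

\begin{proof}
Let $\rho_0\in C_0^\infty(\R^2)$ be nonnegative with integral $1$. For $0\le\sigma\le t_1-t_0$ solve
$$
\rho_\sigma=\na\cdot\big(\beta(t_1-\sigma)\rho\big)+L\rho,\qquad\rho(0)=\rho_0 .
$$
All derivatives of $\beta$ in space are bounded. Therefore $\rho(\sigma)$ is a nonnegative Schwartz function with integral $1$, and
\begin{equation}\label{dual}
\iint\phi(t_1)\rho_0=\iint\phi(t_0)\rho(t_1-t_0)+\sum_i\int_{t_0}^{t_1}\!\!\iint h_i(s)\rho(t_1-s)\,ds .
\end{equation}
The marginal $\bar\rho=\int\rho\,dy$ has integral $1$ and satisfies
$$
\bar\rho_\sigma-\bar\rho_{xx}=J_x,\qquad J=\int\beta_1\rho\,dy,\qquad|J|\le U\bar\rho .
$$
By Duhamel's formula, for $0\le\sigma_0<\sigma$,
$$
\|\bar\rho(\sigma)\|_{L^\infty}\le(\sigma-\sigma_0)^{-\frac12}+U\int_{\sigma_0}^\sigma(\sigma-\sigma')^{-\frac12}\|\bar\rho(\sigma')\|_{L^\infty}\,d\sigma' .
$$
Let $\delta=(2\pi U)^{-2}$, and let $\Theta$ be the supremum of $(\sigma-\sigma_0)^{1/2}\|\bar\rho(\sigma)\|_{L^\infty}$ over $\sigma_0<\sigma\le\sigma_0+\delta$. It is finite and satisfies $\Theta\le1+\pi U\delta^{1/2}\Theta$, so $\Theta\le2$. Choosing $\sigma_0=\max\{0,\sigma-\delta\}$, we get
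$$
\|\bar\rho(\sigma)\|_{L^\infty}\le4\pi\big(U+\sigma^{-\frac12}\big).
$$
Since $\bar\rho$ has integral $1$, H\"older's inequality gives
$$
\Big|\iint h_i\rho\Big|\le\int\sup_y|h_i|\;\bar\rho\,dx\le\|h_i\|_{m_i,\infty}\|\bar\rho\|_{L^\infty}^{1/m_i}.
$$
We insert this in (\ref{dual}) and let $\rho_0$ concentrate at an arbitrary point.
\end{proof}

\subsection{{\it A priori} bounds for $\|w\|_m$}

These bounds are uniform in time.

\begin{proposition}\label{lm}
For $2\le m<\infty$ and $0\le t\le T$, we have $\|w(t)\|_m\le C_m$.
\end{proposition}

\begin{proof}
We begin with $f$. The divergence of (\ref{els}) can be written as
\begin{equation}\label{pid}
-\Dd p=\na\cdot\big(f^-w_x^++f^+w_x^-\big).
\end{equation}
For $2<m<\infty$, the Sobolev and Calder\'on--Zygmund inequalities then give
\begin{equation}\label{pm}
\|p\|_m\le C_m\|\na p\|_{\frac{2m}{m+2}}\le C_m\|f\|_m\,D .
\end{equation}
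Multiply the equation of $f^\pm$ by $m|f^\pm|^{m-2}f^\pm$ and integrate by parts in the pressure term. By Young's inequality,
\begin{equation}\label{fm}
\frac d{dt}\|f^\pm\|_m^m+\frac{m(m-1)}2\iint|f^\pm|^{m-2}|f_x^\pm|^2\le\frac{m(m-1)}2\iint p^2|f^\pm|^{m-2}.
\end{equation}
The right side is at most $C_mD^2\|f\|_m^m$. Gronwall's inequality and (\ref{en}) yield $\|f(t)\|_m\le C_m$.

We turn to $g$. The second component of the Leray projection of a vector field $F$ is $\pp_x\Dd^{-1}(\pp_xF_2-\pp_yF_1)$. Hence $g_t^\pm-Lg^\pm=-q^\pm_x$, where
\begin{equation}\label{qq}
q^\pm=-g^\mp f^\pm+\pp_x\Dd^{-1}\na\cdot H,\qquad H=\big(f^-g^++f^+g^-,\;g^+g^--f^+f^-\big).
\end{equation}
For any $t_0\le t$ it follows that
\begin{equation}\label{duh}
g(t)=e^{(t-t_0)L}g(t_0)-\int_{t_0}^t\pp_xe^{(t-s)L}q(s)\,ds=:g^{L}(t)+g^{N}(t).
\end{equation}
Fix a time $t_*\le T$. If $t_*\le1$, let $t_0=0$. Otherwise use (\ref{en}) to pick $t_0\in[t_*-1,t_*]$ with $D(t_0)\le C$, so that $\|g(t_0)\|_{H^1}\le C$. In both cases $\|g(t_0)\|_m\le C_m$ for every $m\in[2,\infty)$.

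Let $G_m=\|g\|_m$. From $\|g\|_{2m}^2\le C_m\|g\|_m\|\na g\|_2$ and the bounds on $f$,
\begin{equation}\label{qm}
\|q\|_m\le C_m\big(1+G_{2m}^2\big)\le C_m\big(1+DG_m\big).
\end{equation}
Thus, on $[t_0,t_*]$,
$$
G_m(t)\le C_m+C_m\int_{t_0}^t(t-s)^{-\frac12}D(s)G_m(s)\,ds .
$$
By the Hardy--Littlewood--Sobolev inequality, convolution with $t^{-1/2}$ maps $L^{8/5}$ to $L^8$. For $t_0\le t'\le t''\le t_*$ this gives
$$
\|G_m\|_{L^8(t_0,t'')}\le C_m+C_m\|G_m\|_{L^8(t_0,t')}+C_m\|D\|_{L^2(t',t'')}\|G_m\|_{L^8(t',t'')}.
$$
By (\ref{en}), we can divide $[t_0,t_*]$ into a number of intervals, bounded in terms of $M$ and $m$, on each of which the last term is absorbed by the left side. Induction over these intervals gives $\|G_m\|_{L^8(t_0,t_*)}\le C_m$.

Applying this with $2m$ in place of $m$, we see from the first inequality in (\ref{qm}) that $\|q\|_m$ is bounded in $L^4(t_0,t_*)$. Since $t^{-1/2}\in L^{4/3}(0,1)$, (\ref{duh}) gives $G_m(t_*)\le C_m$.
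\end{proof}

Together with (\ref{trace}), Proposition \ref{lm} implies
\begin{equation}\label{g6}
\|g\|_{6,\infty}^6\le C\|g\|_{10}^5\|g_y\|_2\le CD .
\end{equation}

\subsection{The growth of $\|f\|_r$ with $r$}

Any growth that is at most linear in $r$ would be enough to prove that $f$ stays bounded.

\begin{proposition}\label{growth}
For $r\ge4$ and $0\le t\le T$, we have $\|f(t)\|_r\le Cr^{3/4}$, with $C$ independent of $r$.
\end{proposition}

\begin{proof}
Let $A(t)^2=\sup_y\int p^2\,dx$. By (\ref{pm}) with $m=4$ and Proposition \ref{lm},
$$
A^2\le2\|p\|_4\|p_y\|_{4/3}\le C\|w\|_8^2\,\|f\|_4\,D\le CD,\qquad\iint p^2|f|^2\le\|p\|_4^2\|f\|_4^2\le CD^2 .
$$
Fix a sign, and put $\psi=|f^\pm|^{r/2}$ and $\lambda=r^{3/4}$. We have
$$
|f^\pm|^{r-2}\le\lambda^{r-4}|f^\pm|^2+\lambda^{-2}\psi^2,\qquad
\iint p^2\psi^2\le A^2\int\sup_x\psi^2\,dy\le2A^2\|\psi\|_2\|\psi_x\|_2 .
$$
Therefore (\ref{fm}) with $m=r$ gives
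$$
\frac d{dt}\|\psi\|_2^2+\|\psi_x\|_2^2\le\frac{r^2A^2}{\lambda^2}\|\psi\|_2\|\psi_x\|_2+Cr^2\lambda^{r-4}D^2 .
$$
Since $r^4/\lambda^4=r$ and $A^4\le CD^2$, Young's inequality leads to
$$
\frac d{dt}\|\psi\|_2^2\le CrD^2\|\psi\|_2^2+Cr^2\lambda^{r-4}D^2 .
$$
By Gronwall's inequality and (\ref{en}), $\|f^\pm(t)\|_r^r\le e^{Cr}\big(C^r+Cr^2\lambda^{r-4}\big)$. The claim follows on taking $r$-th roots.
\end{proof}

\subsection{Splitting the pressure}

Identity (\ref{pid}) can be written as
$$
-\Dd p=\pp_x^2P+\pp_y\Gamma,\qquad P=f^+f^-,\qquad\Gamma=f^-g_x^++f^+g_x^- .
$$
Hence
\begin{equation}\label{split}
p_x=\cR_{11}P_x+F,\qquad F=\cR_{12}\Gamma .
\end{equation}
The term $F$ is the milder one, because $g$ gains horizontal derivatives from (\ref{duh}). To use this gain we recall that, on an interval $I=[t_0,t_1]$, the operator
$$
\cM h(t)=\int_{t_0}^t\pp_x^2e^{(t-s)L}h(s)\,ds
$$
is bounded on $L^m(I\times\R^2)$ for $1<m<\infty$, with a norm that depends only on $m$. This is maximal regularity for the heat equation \cite{LSU}. For $\ep>0$ one rescales $y$, and for $\ep=0$ one applies it on each horizontal line.

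\begin{proposition}\label{mild}
If $I=[t_0,t_1]\subset[0,T]$ has length at most $1$, then
$$
\int_I\|F(t)\|_{4,\infty}^{3/2}\,dt\le C .
$$
\end{proposition}

\begin{proof}
Decompose $g$ on $I$ by (\ref{duh}). Proposition \ref{lm} gives
$$
\|g_x^L\|_m\le C_m(t-t_0)^{-\frac12},\qquad\|g^L_{xx}\|_2\le C(t-t_0)^{-1},
$$
as well as $\|q\|_m\le C_m$ and $\|q_x\|_{3/2}\le C\|w\|_6D\le CD$. Since $g_x^N=-\cM q$ and $g_{xx}^N=-\cM q_x$, we also have
$$
\|g_x^N\|_{L^m(I\times\R^2)}\le C_m,\qquad\|g^N_{xx}\|_{L^{3/2}(I\times\R^2)}\le C .
$$
Consequently the function
$$
\Psi(t)=(t-t_0)^{-\frac12}+D+\|g_x^N\|_4+\|g_x^N\|_{24}+\|g_{xx}^N\|_{3/2}^{1/2}
$$
satisfies $\int_I\Psi^{15/8}\,dt\le C$. Using $F_y=\cR_{22}\Gamma_x$, we find
\begin{eqnarray*}
\|F\|_{12}&\le&C\|f\|_{24}\|g_x\|_{24}\le C\Psi,\\
\|F_y\|_{4/3}&\le&C\big(D\|g_x\|_4+\|f\|_4\|g^L_{xx}\|_2+\|f\|_{12}\|g^N_{xx}\|_{3/2}\big)\le C\Psi^2 .
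\end{eqnarray*}
By (\ref{trace}), $\|F\|_{4,\infty}^4\le4\|F\|_{12}^3\|F_y\|_{4/3}\le C\Psi^5$. Hence $\|F\|_{4,\infty}^{3/2}\le C\Psi^{15/8}$.
\end{proof}

\subsection{The growth of the maximum}

Let $\Phi(t)=\max_\pm\|f^\pm(t)\|_\infty$. The following estimate is the main step.

\begin{proposition}\label{step}
Let $n\ge8$ be an integer and $U=2^n$. Let $I=[t_0,t_1]\subset[0,T]$ have length $\tau\le1$, and put $d=\|D\|_{L^2(I)}$. If $\Phi\le U$ on $I$, then
\begin{equation}\label{key}
\Phi(t_1)\le\Phi(t_0)+Cn^{\frac34}\big(U\tau^{\frac12}d+U^{\frac12}\big),
\end{equation}
with $C$ independent of $n$.
\end{proposition}

\begin{proof}
By symmetry it is enough to estimate $f^+$. Define $\kappa$ by $1/\kappa=1/2+1/n$. Proposition \ref{growth} with $r=n$ gives
\begin{equation}\label{px}
\|P_x\|_\kappa\le Cn^{\frac34}D .
\end{equation}
The constants in the Bernstein inequalities below are uniform in $n$. Note also that $U^{2/n}=4$.

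We cut the first term of (\ref{split}) at frequency $U$. For the low part $h=\sum_{j\le n}\dot\Dd_j\cR_{11}P_x$, we have
\begin{equation}\label{low}
\|h\|_\infty\le C\sum_{j\le n}2^{j(1+\frac2n)}\|P_x\|_\kappa\le CUn^{\frac34}D .
\end{equation}
The high part is removed by a corrector. Let
$$
c=\sum_{j>n}c_j,\qquad c_j(t)=-\int_{t_0}^te^{(t-s)L}\dot\Dd_j\cR_{11}P_x(s)\,ds .
$$

We first check that $c$ is bounded. If $v$ has frequencies $|\xi|\le C2^j$, then
\begin{equation}\label{heat}
\|\pp_x^ke^{\sigma L}v\|_\infty\le C\min\{2^{kj},\sigma^{-k/2}\}\|v\|_\infty,\qquad k=2,3 .
\end{equation}
We apply this with $k=3$ and $v=(-\Dd)^{-1}\dot\Dd_jP$. Here $\|v\|_\infty\le C2^{-3j/2}\|P\|_4\le C2^{-3j/2}$, and the time integral of the minimum is at most $C2^j$. Thus $\|c_j\|_\infty\le C2^{-j/2}$, and
\begin{equation}\label{cinf}
\|c(t)\|_\infty\le C\quad\mbox{on } I .
\end{equation}

Next we estimate $\na c$. Because $\cR_{11}$ contains the factor $\pp_x^2$,
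$$
\na c_j=-\cM\,\dot\Dd_j\na(-\Dd)^{-1}P_x .
$$
The boundedness of $\cM$ on $L^2$ and (\ref{px}) give
$$
\|\na c_j\|_{L^2(I\times\R^2)}\le C2^{j(-1+\frac2n)}n^{\frac34}d .
$$
Bernstein's inequality in $y$ gives $\|\na c_j\|_{2,\infty}\le C2^{j/2}\|\na c_j\|_2$. Since $1/2-2/n\ge1/4$, we can sum over $j>n$ to obtain
\begin{equation}\label{cgrad}
\Big(\int_I\|\na c\|_{2,\infty}^2\,dt\Big)^{\frac12}\le CU^{-\frac12}n^{\frac34}d .
\end{equation}

The function $\phi=f^+-c$ equals $f^+$ at time $t_0$ and satisfies
$$
\phi_t+w^-\cdot\na\phi-L\phi=-h-F-f^-c_x-g^-c_y .
$$
We apply Lemma \ref{spread} with $\beta=w^-$ and the exponents $\infty$, $4$, $2$ and $3/2$ for the four terms. Write $W(s)=U+(t_1-s)^{-1/2}$. By (\ref{low}),
$$
\int_I\|h\|_\infty\,ds\le Cn^{\frac34}U\tau^{\frac12}d .
$$
By Proposition \ref{mild},
$$
\int_IW^{\frac14}\|F\|_{4,\infty}\,ds\le C\|W^{\frac14}\|_{L^3(I)}\le CU^{\frac14}.
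$$
By (\ref{cgrad}), together with $|f^-|\le U$ and $d\le C$,
$$
\int_IW^{\frac12}\|f^-c_x\|_{2,\infty}\,ds\le C\big(U\tau+2\tau^{\frac12}\big)^{\frac12}U^{\frac12}n^{\frac34}d\le Cn^{\frac34}\big(U\tau^{\frac12}d+U^{\frac12}\big).
$$
Finally, $\|g^-c_y\|_{3/2,\infty}\le\|g^-\|_{6,\infty}\|c_y\|_{2,\infty}$. We use (\ref{g6}), (\ref{cgrad}) and H\"older's inequality in time with exponents $12/5$, $12$ and $2$:
$$
\int_IW^{\frac23}\|g^-c_y\|_{3/2,\infty}\,ds\le C\|W^{\frac23}\|_{L^{12/5}(I)}\,U^{-\frac12}n^{\frac34}\le Cn^{\frac34}U^{\frac16}.
$$
These four bounds and (\ref{cinf}) prove (\ref{key}).
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Let $C$ be the constant in (\ref{key}). Choose $n_0\ge8$, depending only on $M$, such that $\Phi(0)<2^{n_0-1}$ and $Cn^{3/4}2^{n/2}\le2^{n-2}$ for all $n\ge n_0$.

Suppose that the continuous function $\Phi$ has reached $2^{n_1}$ by time $t$, where $n_1\ge n_0$. For $n_0-1\le n\le n_1$, let $t_n$ be the first time at which $\Phi=2^n$. Set
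$$
\tau_n=t_n-t_{n-1},\qquad d_n=\|D\|_{L^2(t_{n-1},t_n)} .
$$
If $\tau_n\le1$, Proposition \ref{step} gives $2^n\le2^{n-1}+Cn^{3/4}2^n\tau_n^{1/2}d_n+2^{n-2}$, that is,
$$
n^{-\frac34}\le4C\tau_n^{\frac12}d_n .
$$
At most $t$ of the indices have $\tau_n>1$, and together they contribute at most $4t^{1/4}$ to $\sum n^{-3/4}$. Since $\sum\tau_n\le t$ and $\sum d_n^2\le C$, the Cauchy--Schwarz inequality yields
$$
4\big(n_1^{\frac14}-n_0^{\frac14}\big)\le\sum_{n=n_0}^{n_1}n^{-\frac34}\le Ct^{\frac12}+4t^{\frac14}.
$$
So $n_1\le C(1+t)^2$, and $\Phi(t)\le e^{C(1+t)^2}$.

To bound $g$, we use (\ref{qq}) and (\ref{duh}) on an interval $[t_0,t]$ of length at most $1$. By (\ref{g6}),
$$
\|\pp_xe^{\sigma L}(g^\mp f^\pm)\|_\infty\le C\sigma^{-\frac7{12}}\,\Phi\,\|g\|_{6,\infty}\le C\sigma^{-\frac7{12}}\,\Phi\,D^{\frac16}.
$$
By (\ref{heat}) with $k=2$,
$$
\|\pp_x^2e^{\sigma L}\Dd^{-1}\na\cdot H\|_\infty\le C\sum_{j\in{\mathbf Z}}\min\{2^{2j},\sigma^{-1}\}\,2^{-\frac j2}\|H\|_4\le C\sigma^{-\frac34}.
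$$
Since $\sigma^{-7/12}\in L^{12/11}(0,1)$ and $D^{1/6}\in L^{12}$, we conclude that
$$
\|g^\pm(t)\|_\infty\le\|g^\pm(t_0)\|_\infty+C\Big(1+\sup_{[t_0,t]}\Phi\Big).
$$
Iterating over intervals of length $1$ completes the proof of (\ref{sup}).

For (\ref{h1}), we differentiate (\ref{els}) and obtain
$$
\frac12\frac d{dt}\|\na w\|_2^2+\|\na w_x\|_2^2\le-\sum_\pm\sum_{i,j,k}\iint\pp_kw_j^\mp\,\pp_jw_i^\pm\,\pp_kw_i^\pm .
$$
Each product has a factor that is the $x$-derivative of a component of $w$. For $j=1$ it is the second factor, and for $j=2$ it is the first, because $g_y=-f_x$. Integrating that derivative by parts bounds the right side by $C\|w\|_\infty\|\na w\|_2\|\na w_x\|_2$. Now (\ref{h1}) follows from (\ref{sup}) and Gronwall's inequality.
\end{proof}

\section{Bounded data without vertical regularity}

In this section we solve the system with $\ep=0$ for rough data. Let $\Lambda=(1-\pp_y^2)^{1/2}$, and let $H^{0,s}$ be the space with norm $\|\Lambda^sh\|_2$. A weak solution is a distributional solution with the nonlinear terms written in divergence form.

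We use the classical theory for $\ep>0$ \cite{DL,SeTe}. Divergence-free data in $L^2$ have a unique global solution $(u^\ep,b^\ep)$ in $C([0,\infty);L^2)$ with gradient in $L^2(0,\infty;L^2)$. This solution satisfies the energy equality, depends continuously on the data, and is smooth if the data lie in every $H^k$.

\begin{theorem}\label{weak}
Let $\nu_1=\eta_1=1$ and $\nu_2=\eta_2=0$, and let $u_0,b_0\in L^2\cap L^\infty$ be divergence free. Then (\ref{ueq})-(\ref{div}) has a global weak solution $(u,b)\in C([0,\infty);L^2)$ with these data that obeys (\ref{sup}) and
\begin{equation}\label{eneq}
\|(u,b)(t)\|_2^2+2\int_0^t\|(u_x,b_x)\|_2^2\,d\tau=\|(u_0,b_0)\|_2^2\quad\mbox{for all } t\ge0 .
\end{equation}
If $u_0,b_0\in H^{0,s}$ for some $s\in(0,1]$, then for every $T>0$
\begin{equation}\label{class}
(u,b)\in L^\infty(0,T;H^{0,s}),\qquad(u_x,b_x)\in L^2(0,T;H^{0,s}).
\end{equation}
Moreover, every sequence $\ep\to0$ has a subsequence along which, for all $t\ge0$,
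$$
(u^\ep,b^\ep)(t)\to(u,b)(t)\ \mbox{ in } L^2,\qquad\ep\int_0^t\|(u^\ep_y,b^\ep_y)\|_2^2\,d\tau\to0,
$$
where $(u,b)$ is a solution with the properties above.
\end{theorem}

\begin{theorem}\label{uniq}
Let $\nu_1=\eta_1=1$, $\nu_2=\eta_2=0$ and $s>1/2$. Two weak solutions in the class (\ref{class}) with the same data coincide on $[0,T]$. In particular, divergence-free data in $L^\infty\cap H^{0,s}$ with $1/2<s\le1$ have exactly one global solution in that class.
\end{theorem}

The first subsection shows that vertical oscillations cannot be created from nothing. The second proves the energy equality, and the last two prove the theorems.

\subsection{An {\it a priori} bound for vertical increments}

Call $K\in W^{1,1}(\R)$ admissible if $K\ge0$ and $|hK'(h)|\le4K(h)$. For such $K$, set
$$
\cI_K(w)=\int_\R K(h)\,\|w(\cdot,\cdot+h)-w\|_2^2\,dh .
$$

\begin{proposition}\label{incr}
For every $\ep\ge0$ and every admissible $K$, a smooth solution of (\ref{els}) satisfies
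$$
\cI_K(w(t))+\int_0^t\cI_K(w_x)\,d\tau\le\cI_K(w_0)\exp\Big(C\int_0^t\|w\|_\infty^2\,d\tau\Big),
$$
where $C$ is an absolute constant.
\end{proposition}

\begin{proof}
Let $\tilde w=w(x,y+h,t)$ and $v=\tilde w-w$. The field $v^+$ is divergence free and solves
$$
v^+_t+w^-\cdot\na v^++v^-\cdot\na\tilde w^++\na(\tilde p-p)=Lv^+,
$$
where $\tilde p$ is the shifted pressure. Therefore
\begin{equation}\label{vv}
\frac12\frac d{dt}\|v^+\|_2^2+\|v^+_x\|_2^2\le-\iint v_1^-\,\tilde w^+_x\cdot v^+-\iint v_2^-\,\tilde w^+_y\cdot v^+ .
\end{equation}
After an integration by parts in $x$, the first term on the right is at most $C\|w\|_\infty\|v\|_2\|v_x\|_2$.

For the second term, observe that
$$
\tilde w^+_y\cdot v^+=\tfrac12\,\pp_h|v^+|^2,\qquad v_2^-=-\pp_x\int_0^hf^-(x,y+\sigma)\,d\sigma .
$$
Hence $\pp_h(Kv_2^-)=-Z_x$, where
$$
Z=K'(h)\int_0^hf^-(x,y+\sigma)\,d\sigma+K(h)f^-(x,y+h),\qquad|Z|\le5K(h)\|w\|_\infty .
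$$
We multiply the second term by $K(h)$ and integrate in $h$. Integrating by parts in $h$ and then in $x$ turns it into
$$
\int\!\!\iint Z\,v^+\cdot v^+_x\le5\|w\|_\infty\int K(h)\|v\|_2\|v_x\|_2\,dh .
$$
The same estimates hold for $v^-$. Adding them and applying Young's inequality, we get
$$
\frac d{dt}\cI_K(w)+\cI_K(w_x)\le C\|w\|_\infty^2\,\cI_K(w),
$$
and Gronwall's inequality finishes the proof.
\end{proof}

\subsection{The energy equality}

\begin{lemma}\label{enlem}
Let $w$ be a weak solution of (\ref{els}) with $\ep=0$ that is weakly continuous in $L^2$. Assume that $w\in L^\infty(0,T;L^2\cap L^\infty)$ and $w_x\in L^2(0,T;L^2)$. Then (\ref{eneq}) holds on $[0,T]$, and $w\in C([0,T];L^2)$.
\end{lemma}

\begin{proof}
Let $J_\delta$ be a spatial mollifier, and put $w_\delta=J_\delta w^+$. Since $\na g^-\in L^2(0,T;L^2)$, the commutator lemma of DiPerna and Lions \cite{DiL} shows that
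$$
r_\delta=J_\delta\big(\pp_y(g^-w^+)-g_y^-w^+\big)-g^-\pp_yw_\delta
$$
satisfies $\|r_\delta\|_{4/3}\le C\|\na g^-\|_2\|w^+\|_4$ and tends to zero in $L^1(0,T;L^{4/3})$. Testing the mollified equation with $w_\delta$ gives
$$
\frac12\frac d{dt}\|w_\delta\|_2^2+\|\pp_xw_\delta\|_2^2=-\iint J_\delta(f^-w^+_x)\cdot w_\delta+\frac12\iint g^-_y|w_\delta|^2-\iint r_\delta\cdot w_\delta .
$$
In $L^1(0,T)$, the right side converges to $\frac12\iint(f^-_x+g^-_y)|w^+|^2=0$. The same argument applies to $w^-$, which proves (\ref{eneq}). The norm $\|w(t)\|_2$ is then continuous, so weak continuity implies strong continuity.
\end{proof}

\subsection{Proof of Theorem \ref{weak}}

\begin{proof}[Proof of Theorem \ref{weak}]
Fix $T>0$, and for $0<\ep\le1$ let $w^\ep$ be the Els\"asser pair of $(u^\ep,b^\ep)$. Mollifying the data increases none of $\|w_0\|_2$, $\|w_0\|_\infty$ and $\cI_K(w_0)$. We apply Theorem \ref{main} and Proposition \ref{incr} to the resulting smooth solutions and then remove the mollification. This shows that $w^\ep$ obeys (\ref{sup}) and
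\begin{equation}\label{ik}
\cI_K(w^\ep(t))+\int_0^t\cI_K(w^\ep_x)\,d\tau\le C_T\,\cI_K(w_0),\qquad0\le t\le T,
\end{equation}
where $C_T$ depends only on $M$ and $T$.

Take $K_\delta(h)=(2\delta)^{-1}(1+|h|/\delta)^{-2}$, which is admissible and has integral $1$. By Jensen's inequality and (\ref{ik}),
$$
\|w^\ep(t)-K_\delta*_yw^\ep(t)\|_2^2\le C_T\,\cI_{K_\delta}(w_0).
$$
The right side tends to zero with $\delta$, because translations are continuous in $L^2$. For fixed $\delta$, the functions $K_\delta*_yw^\ep$ are bounded in $L^2(0,T;H^1)$, and by (\ref{els}) their time derivatives are bounded in $L^\infty(0,T;H^{-2})$. The Aubin--Lions lemma makes this family precompact in $L^2(0,T;L^2_{loc})$. Hence the family $w^\ep$ is precompact there as well.

The bound on $w^\ep_t$ also gives equicontinuity in time for the weak topology of $L^2$. By a diagonal argument in $T$, we find a subsequence and a limit $w$ such that
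\begin{itemize}
\item $w^\ep\to w$ in $L^2_{loc}(\R^2\times[0,\infty))$;
\item $w^\ep(t)\rightharpoonup w(t)$ in $L^2$ for every $t$;
\item $w^\ep_x\rightharpoonup w_x$ in $L^2(0,\infty;L^2)$.
\end{itemize}
The limit is a weakly continuous weak solution, and it satisfies (\ref{sup}) and (\ref{ik}). Lemma \ref{enlem} gives (\ref{eneq}) and strong continuity.

Comparing the two energy equalities, we have
$$
\|w^\ep(t)\|_2^2+2\int_0^t\big(\|w^\ep_x\|_2^2+\ep\|w^\ep_y\|_2^2\big)\,d\tau=\|w(t)\|_2^2+2\int_0^t\|w_x\|_2^2\,d\tau .
$$
Both terms on the right are weakly lower semicontinuous. Therefore $\|w^\ep(t)\|_2\to\|w(t)\|_2$, which gives strong convergence, and the vertical dissipation tends to zero.

It remains to prove (\ref{class}). By Plancherel's theorem, $\cI_K$ is the quadratic form with symbol $\int K(h)|e^{ih\xi_2}-1|^2\,dh$. We use the admissible kernels
$$
K=(|h|+\delta)^{-1-2s}\quad\mbox{if } s<1,\qquad K=\delta^{-3}(1+|h|/\delta)^{-4}\quad\mbox{if } s=1 .
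$$
In each case the symbol is at most $c_s|\xi_2|^{2s}$ and converges to it as $\delta\to0$, for some $c_s>0$. Fatou's lemma applied to (\ref{ik}) gives (\ref{class}).
\end{proof}

\subsection{Proof of Theorem \ref{uniq}}

\begin{proof}[Proof of Theorem \ref{uniq}]
We may assume $1/2<s<1$. Put $\sigma=1-s$. We need two inequalities for real functions of $y$ alone:
\begin{eqnarray}
\|\phi\psi\|_{H^{-\sigma}}&\le&C\|\phi\|_{H^s}\|\psi\|_{H^{-\sigma}},\label{pr1}\\
|(\phi\psi',\psi)_{H^{-\sigma}}|&\le&C\|\phi'\|_{H^s}\|\psi\|_{H^{-\sigma}}^2 .\label{pr2}
\end{eqnarray}
The first is dual to the product law $H^s\cdot H^\sigma\subset H^\sigma$. For the second, let $\phi\in H^{1+s}$ and $\psi\in H^s$. Symmetrizing in Fourier variables writes the left side, up to a constant, as
$$
\Big|\iint\hat\phi(\xi-\zeta)\big(\zeta\langle\xi\rangle^{-2\sigma}-\xi\langle\zeta\rangle^{-2\sigma}\big)\hat\psi(\zeta)\overline{\hat\psi(\xi)}\,d\zeta d\xi\Big| .
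$$
The mean value theorem for $\xi\langle\xi\rangle^{2\sigma}$ bounds the middle factor by $C|\xi-\zeta|(\langle\xi\rangle^{-2\sigma}+\langle\zeta\rangle^{-2\sigma})$. So (\ref{pr2}) follows from (\ref{pr1}), applied to the functions whose Fourier transforms are $|\widehat{\phi'}|$ and $|\hat\psi|$.

Let $w$ and $\tilde w$ be the two solutions, and let $v=\tilde w-w$. Set
$$
X=\|v\|_{H^{0,-\sigma}}^2,\qquad Y=\|v_x\|_{H^{0,-\sigma}}^2,\qquad B=1+\|w_x\|_{H^{0,s}}+\|\tilde w_x\|_{H^{0,s}}\in L^2(0,T).
$$
In the rest of the proof, constants may depend on the norms in (\ref{class}). Agmon's inequality in $x$ gives
$$
\|w\|_{L^\infty_xH^s_y}+\|\tilde w\|_{L^\infty_xH^s_y}\le CB^{\frac12},\qquad\|v\|_{L^\infty_xH^{-\sigma}_y}\le CX^{\frac14}Y^{\frac14}.
$$
Up to a gradient, the difference satisfies
$$
v^\pm_t-v^\pm_{xx}=-f^\mp v^\pm_x-g^\mp v^\pm_y-v_1^\mp\tilde w^\pm_x-v_2^\mp\tilde w^\pm_y .
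$$
By (\ref{pr1}), the right side belongs to $L^1(0,T;H^{0,-\sigma})$. The energy identity in $H^{0,-\sigma}$ is therefore valid, and the gradient does not contribute to it.

We pair the four terms with $v^\pm$. By (\ref{pr1}), the first contributes at most $CB^{1/2}X^{1/2}Y^{1/2}$. The second, by (\ref{pr2}) and $g_y=-f_x$, and the third, by (\ref{pr1}), each contribute at most $CBX^{3/4}Y^{1/4}$. For the fourth, the relation $\pp_yv_2=-\pp_xv_1$ gives $\|v_2\|_{H^{0,s}}\le C(X^{1/2}+Y^{1/2})$, while $\|\tilde w_y\|_{L^\infty_xH_y^{-\sigma}}\le CB^{1/2}$. It thus contributes at most $CB^{1/2}(X^{1/2}+Y^{1/2})X^{1/2}$.

By Young's inequality, $X'+Y\le CB^2X$. Since $X(0)=0$, we conclude that $v=0$. The last assertion of the theorem follows from Theorem \ref{weak}.
\end{proof}

\end{document}
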